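\documentclass[prl,twocolumn,footinbib]{revtex4}

\begin{document}

\title{Einstein-Cartan gravity bounds the total coupling of Kaluza-Klein gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the contact interaction which torsion induces between fermions in a spacetime with extra dimensions has the strength $\frac{3}{16}\sum_\alpha g_\alpha^2$, where $g_\alpha$ are the couplings of these fermions to the Kaluza-Klein gravitons.
This tree-level sum rule has no cutoff and holds for every dimension, warp factor, internal geometry and brane profile.
It is corrected only by spin in the extra dimensions, and we give the correction.
We also prove that the mass of the first excited fermion bounds the sum from below, with the best possible constant in five dimensions.
For quarks and leptons with a common profile, LHC dilepton limits imply $(\sum_\alpha g_\alpha^2)^{-1/2}>6.3$ TeV.
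Thus Einstein-Cartan gravity excludes two to six large extra dimensions with a fundamental scale below 10 to 27 TeV, if the fermions have no excitations below that scale.
It does not exclude an infinite warped dimension.
\end{abstract}

\maketitle
In units with $\hbar=c=1$, the graviton couples to matter with the inverse of the reduced Planck mass $\bar M=(8\pi G)^{-1/2}=2.4\times10^{15}$ TeV.
Models with extra dimensions attribute this small coupling to geometry and place the true scale of gravity near 1 TeV.
In the Arkani-Hamed-Dimopoulos-Dvali (ADD) model \cite{ADD}, matter lives on a brane and gravity spreads over an $n$-dimensional torus of radius $R$.
The fundamental scale $M_D$ is defined by \cite{GRW}
\begin{equation}
\bar M^2=R^nM_D^{n+2}.
\label{MD}
\end{equation}
Each Kaluza-Klein (KK) graviton is weakly coupled, but there are very many of them.
Searches for their emission give limits from $M_D>11.2$ TeV for $n=2$ to $M_D>5.9$ TeV for $n=6$ \cite{mono}.

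The Randall-Sundrum (RS) models have one warped dimension,
\begin{equation}
ds^2=\frac{\eta_{\mu\nu}dx^\mu dx^\nu-dz^2}{k^2z^2},\quad z_0\equiv\frac{1}{k}\le z\le z_1.
\label{RS}
\end{equation}
In the first model \cite{RS1}, matter is placed at $z_1$, where each massive graviton couples with the inverse of $\Lambda_\pi=\bar Mz_0/z_1$.
In the second \cite{RS2}, matter is placed at $z_0$ and $z_1$ is infinite.

In the Einstein-Cartan (EC) theory the Lorentz connection is an independent field \cite{Hehl}.
We use the minimal theory in $4+n$ dimensions, with signature $(+,-,\dots,-)$, gravitational Lagrangian $-{\cal R}/2\kappa$ and minimally coupled Dirac or Weyl fields $\Psi_i$.
Only the totally antisymmetric part $K_{ABC}$ of the contorsion couples to these fields, and the other parts vanish by their field equations.
The terms containing $K_{ABC}$ are
\begin{equation}
\frac{1}{2\kappa}K_{ABC}K^{ABC}+\frac{1}{4}K_{ABC}S^{ABC},
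\end{equation}
where $S^{ABC}=i\sum_i\bar\Psi_i\Gamma^{ABC}\Psi_i$ and $\Gamma^{ABC}$ is the antisymmetrized product of Dirac matrices.
Thus $K_{ABC}=-\kappa S_{ABC}/4$, and torsion adds to the torsion-free theory the contact interaction
\begin{equation}
{\cal L}_T=-\frac{\kappa}{32}S_{ABC}S^{ABC}.
\label{LT}
\end{equation}

Pop{\l}awski argued that the EC theory excludes the ADD model and both RS models \cite{Pop}.
He estimated the radius at which the torsion of an electron becomes comparable to its energy density, and compared it with the limit of $10^{-22}$ m in \cite{rad}.
That limit is inferred from the magnetic moment by assuming a correction linear in the radius.
For an interaction that conserves chirality the correction is quadratic \cite{BD}, so we use scattering data instead.
This approach is due to Chang, Lebedev, Loinaz and Takeuchi \cite{CLLT}, who found that fermions on a thin ADD brane have an axial contact interaction proportional to $\delta^{(n)}(0)$.
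They replaced this factor by a momentum integral cut off at their gravitational scale $M_S$, and obtained $M_S>28$, 19 and 15 TeV for $n=2$, 4 and 6 from $Z$-pole data at $3\sigma$.
Lebedev treated the RS model \cite{Leb}.
Castillo-Felisola {\em et al.} compared dimensional estimates with early LHC data, and limited the contact scale of bulk RS fermions to above 26--32 TeV using $Z\to e^+e^-$ at one loop \cite{CF}.

Each of these limits depends on an estimate, a cutoff prescription or a chosen wave function.
They leave open whether another geometry or brane profile could hide the torsion while gravity remains strong.
Here we answer this question with an identity, Eq.~(\ref{sum}), and with the inequalities (\ref{general}), (\ref{sharp}) and (\ref{torus}).
As in the earlier work, we match (\ref{LT}) to four dimensions at tree level and add no independent four-fermion terms to the action.

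Consider an arbitrary warped background,
\begin{equation}
ds^2=e^{2A(y)}(\eta_{\mu\nu}dx^\mu dx^\nu-\hat g_{ab}dy^ady^b),
\end{equation}
where the internal space $Y$ is compact and may have a boundary.
Below, integrals, gradients and distances on $Y$ refer to the metric $\hat g$.
We define
\begin{equation}
W(y)=\frac{e^{(n+2)A(y)}}{\kappa},
\end{equation}
so that $\int W=\bar M^2$ and $W^{1/(n+2)}$ is the redshifted fundamental Planck mass at $y$.
The rescaling $\Psi_i\to e^{-(n+3)A/2}\Psi_i$ removes $A$ from the kinetic term of the fermions.
In (\ref{LT}), including the volume element, it replaces $\kappa$ by $\kappa e^{(n+4)A-2(n+3)A}=1/W$.

We take $\Gamma^\mu=\gamma^\mu\otimes1$ and $\Gamma^a=i\gamma_5\otimes\tau^a$, where the $\tau^a$ are Hermitian and $\{\tau^a,\tau^b\}=2\delta^{ab}$.
Each chiral multiplet of the Standard Model is a massless mode of its own field,
\begin{equation}
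\Psi_i=\psi_i(x)\otimes\xi_i(y),\quad\gamma_5\psi_i=\chi_i\psi_i,\quad{\cal D}_i\xi_i=0,
\end{equation}
with $\chi_i=\pm1$ and ${\cal D}_i=\tau^a\nabla_a-\Phi_i(y)$.
The gauge connection in $\nabla_a$ and the matrix $\Phi_i$, which localize the fermion, are arbitrary, and boundary conditions are local.
The density and the internal spin of the mode are
\begin{equation}
\rho_i=\xi_i^\dagger\xi_i,\quad\sigma_i^{ab}=-i\xi_i^\dagger\tau^a\tau^b\xi_i\quad(a<b),
\end{equation}
with $\int\rho_i=1$.
Let $J_i^\mu=\bar\psi_i\gamma^\mu\psi_i$.
The components $S^{\mu\nu a}$ and $S^{abc}$ reverse chirality, so they vanish for these modes.
The others are
\begin{equation}
S^{\mu\nu\rho}=\pm\epsilon^{\mu\nu\rho\lambda}\sum_i\chi_i\rho_iJ_{i\lambda},\quad S^{\mu ab}=\sum_i\sigma_i^{ab}J_i^\mu.
\end{equation}
In $S_{ABC}S^{ABC}$, the first gives a factor $-6$ from the contraction of two $\epsilon$ tensors, and the second gives a factor 6 from the orderings of its indices.
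Thus the four-dimensional interaction is $\sum_{ij}C_{ij}J_i\cdot J_j$, where
\begin{equation}
C_{ij}=\frac{3}{16}\int\frac{\chi_i\chi_j\rho_i\rho_j-\sigma_i\cdot\sigma_j}{W}
\label{Cij}
\end{equation}
and $\sigma_i\cdot\sigma_j=\sum_{a<b}\sigma_i^{ab}\sigma_j^{ab}$.
Exchange of massive fermion modes first contributes to six-fermion operators, so it does not change (\ref{Cij}) at tree level.

The KK gravitons are the transverse traceless perturbations $\eta_{\mu\nu}\to\eta_{\mu\nu}+2\sum_\alpha\varphi_\alpha(y)h^\alpha_{\mu\nu}(x)$.
Whatever fields support the background, their wave functions satisfy \cite{spin2}
\begin{equation}
-\nabla^a(W\nabla_a\varphi_\alpha)=m_\alpha^2W\varphi_\alpha,\quad\int W\varphi_\alpha\varphi_\beta=\delta_{\alpha\beta},
\end{equation}
with Neumann boundary conditions.
The second equation normalizes $h^\alpha_{\mu\nu}$ canonically, and $\varphi_0=1/\bar M$.
Inserting the perturbation into the kinetic term of $\Psi_i$ gives the interaction $-g_{i\alpha}h^\alpha_{\mu\nu}T_i^{\mu\nu}$ with the energy-momentum tensor of $\psi_i$, where \cite{fat}
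\begin{equation}
g_{i\alpha}=\int\rho_i\varphi_\alpha=\int W\,\frac{\rho_i}{W}\,\varphi_\alpha.
\end{equation}
The $\varphi_\alpha$ form a complete orthonormal set with weight $W$, and the $g_{i\alpha}$ are the expansion coefficients of $\rho_i/W$ in this set.
Parseval's identity gives $\sum_\alpha g_{i\alpha}g_{j\alpha}=\int\rho_i\rho_j/W$, which is the first integral in (\ref{Cij}).
Therefore
\begin{equation}
C_{ij}=\frac{3}{16}\biggl(\chi_i\chi_j\sum_\alpha g_{i\alpha}g_{j\alpha}-\int\frac{\sigma_i\cdot\sigma_j}{W}\biggr).
\label{sum}
\end{equation}
Completeness of KK modes has been used before to interpret $\delta(0)$ and to relate couplings among gravitons \cite{compl}.
Here it equates the torsion interaction with a sum of measurable graviton couplings.

The last term in (\ref{sum}) is absent for every model with $n=1$.
It is also absent for the four-dimensional brane spinors of \cite{CLLT,Leb}, which source only $S^{\mu\nu\rho}$.
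Higher-dimensional spinors with $\sigma=0$ exist for every $n$, as Witten's operator shows \cite{Witten}.
Let $\xi$ be a differential form, let $\tau^a$ be the sum of exterior and interior multiplication by the frame vector $e^a$, and let ${\cal D}=d_F-d_F^\dagger$ act on even forms, with $d_F=e^{-F}de^F$.
The zero mode $e^{-F(y)}$ is a 0-form of arbitrary shape.
For $a\ne b$, $\tau^a\tau^b$ maps it to a 2-form, so $\sigma=0$.
We assume $\sigma=0$ for now and return to the general case below.

For a fermion with density $\rho$, define the scale $\Lambda_g$ by
\begin{equation}
\frac{1}{\Lambda_g^2}=\sum_\alpha g_\alpha^2=\int\frac{\rho^2}{W}.
\label{Lg}
\end{equation}
Fermions that share this density have the interaction
\begin{equation}
{\cal L}=C\Bigl(\sum_i\chi_iJ_i\Bigr)^2,\quad C=\frac{3}{16\Lambda_g^2}.
\label{axial}
\end{equation}
This is the four-dimensional EC interaction with $1/\bar M^2$ replaced by the total squared coupling of all gravitons.
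Every term of that sum is nonnegative, so no choice of geometry or profile can suppress the torsion without suppressing each graviton coupling.
A massive graviton has the partial width $\Gamma_\alpha=g_\alpha^2m_\alpha^3/160\pi$ into $e^+e^-$ \cite{HLZ}.
Neglecting the electron mass and the massless graviton, we obtain a relation among observables alone,
\begin{equation}
\sum_\alpha\frac{\Gamma_\alpha}{m_\alpha^3}=\frac{C}{30\pi}.
\label{width}
\end{equation}

One can make all the $g_\alpha$ small by spreading the fermion over $Y$.
We now show that this produces a light excited fermion.
Let $m_*^2$ be the lowest eigenvalue of ${\cal D}^\dagger{\cal D}$ on the modes orthogonal to $\xi$, so that $m_*$ is the mass of the first excited state.
Write $\langle u\rangle=\int\rho u$.
For a real Lipschitz function $u$, the mode $(u-\langle u\rangle)\xi$ is orthogonal to $\xi$, and ${\cal D}$ maps it to $\tau^a(\partial_au)\xi$, whose squared modulus is $|\nabla u|^2\rho$.
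The variational principle gives
\begin{equation}
m_*^2\bigl(\langle u^2\rangle-\langle u\rangle^2\bigr)\le\langle|\nabla u|^2\rangle,
\label{gap}
\end{equation}
independently of $\Phi$ and of $\sigma$.
We combine this with the Cauchy-Schwarz inequality for (\ref{Lg}),
\begin{equation}
\langle f\rangle^2\le\frac{1}{\Lambda_g^2}\int Wf^2,
\label{CS}
\end{equation}
which holds for every real function $f$.

First let $Y$ be any closed manifold with Ricci curvature at least $-(n-1)q^2$.
Let $V(r)$ and $\lambda(r)$ be the volume and the lowest Dirichlet eigenvalue of a ball of radius $r$ in the simply connected space of constant curvature $-q^2$.
For every $r$ with $\lambda(r)<m_*^2$, there is a ball $B\subset Y$ of radius $r$ such that
\begin{equation}
\int_B\rho\ge1-\frac{\lambda(r)}{m_*^2},\quad\frac{1}{\Lambda_g^2}\ge\frac{[1-\lambda(r)/m_*^2]^2}{V(r)\,W_B},
\label{general}
\end{equation}
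where $W_B$ is the maximum of $W$ on $B$.

The proof combines Cheng's comparison argument \cite{Cheng} with Lieb's averaging over translations \cite{Lieb}.
Let $h(s)$ be the positive, decreasing radial ground state of the model ball, extended by zero for $s>r$.
Put $u_x(y)=h(\mbox{dist}(x,y))$.
In geodesic polar coordinates about any point of $Y$, the logarithmic derivative of the volume element $\theta$ is at most that of the model space.
Since $h'\le0$, this gives $-(\theta h')'\le\lambda\theta h$.
We multiply by $h$ and integrate by parts, up to $r$ or to the cut locus if it comes first.
The boundary term has the favorable sign because $hh'\le0$, so $\int h'^2\le\lambda\int h^2$.
Averaging this inequality over its center with weight $\rho$, and exchanging the integrations, gives
\begin{equation}
\int_Y dx\,\bigl\langle|\nabla u_x|^2-\lambda u_x^2\bigr\rangle\le0.
\end{equation}
Thus some $x$ has $\langle u_x^2\rangle>0$ and $\langle|\nabla u_x|^2\rangle\le\lambda\langle u_x^2\rangle$.
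For this $x$, (\ref{gap}) gives $\langle u_x\rangle^2\ge(1-\lambda/m_*^2)\langle u_x^2\rangle$.
Since $u_x$ vanishes outside the ball $B$ about $x$, we also have $\langle u_x\rangle^2\le\langle u_x^2\rangle\int_B\rho$, which proves the first inequality in (\ref{general}).
The second follows from (\ref{CS}), with $f$ the indicator function of $B$, and from Bishop's bound $\mbox{vol}(B)\le V(r)$.

For $q=0$ and $r\propto1/m_*$, (\ref{general}) reads $\Lambda_g^{-2}\ge c_nm_*^n/W_B$, where $c_n>0$ depends only on $n$.
Thus the torsion interaction is bounded below by the local strength of gravity where the fermion is found, whatever the total volume and topology of $Y$.

For $n=1$ we can find the best constant.
Let $Y$ be an interval, with any warp factor, and put $L=\sqrt3\,\pi/m_*$.
Let $u=\sin[\pi(y-y_0)/L]$ on the set $B$ where $|y-y_0|\le L/2$, and let $u=\pm1$ on the two sides of $B$.
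As $y_0$ increases, $\langle u\rangle$ changes continuously from 1 to $-1$, so we can choose $y_0$ with $\langle u\rangle=0$ (compare \cite{Wein}).
The function $f=1-u^2$ vanishes outside $B$ and satisfies $u'^2=m_*^2f/3$.
Hence (\ref{gap}) becomes $1-\langle f\rangle\le\langle f\rangle/3$, or $\langle f\rangle\ge3/4$.
Since $\int f^2\le3L/8$, (\ref{CS}) gives
\begin{equation}
\frac{1}{\Lambda_g^2}\ge\frac{\sqrt3}{2\pi}\,\frac{m_*}{W_B}.
\label{sharp}
\end{equation}
Equality holds for constant $W$ and $\xi=(2/L)^{1/2}\cos(\pi y/L)$ on $|y|\le L/2$.
For this mode, ${\cal D}^\dagger{\cal D}=-\partial_y^2-\pi^2/L^2$ with Dirichlet conditions, so that $m_*^2=3\pi^2/L^2$, while $\int\rho^2=3/2L$.

We turn to experiment.
Suppose that quarks and leptons have a common density, as in the ADD and RS models, and that (\ref{axial}) is the only new contribution to $q\bar q\to\ell^+\ell^-$.
Graviton exchange carries two more powers of momentum.
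Limits are quoted for the Lagrangian $(4\pi/\Lambda^2)\sum\varepsilon_{XY}J_{qX}\cdot J_{\ell Y}$, where $X,Y=L,R$.
The interaction (\ref{axial}) has $\varepsilon_{LL}=\varepsilon_{RR}=1$, $\varepsilon_{LR}=\varepsilon_{RL}=-1$ and
\begin{equation}
C=\frac{2\pi}{\Lambda^2},\quad\Lambda_g^2=\frac{3\Lambda^2}{32\pi}.
\end{equation}
The ATLAS search \cite{ATLAS} does not quote this combination, but a limit on it follows from the published ones.
That search counts events in one mass bin per lepton flavor, which for destructive interference is 2.77--6 TeV for electrons and 2.57--6 TeV for muons.
A single operator with $\varepsilon_{XY}=\pm1$ changes the count by
\begin{equation}
N_{XY}^\pm(\Lambda)=\frac{P}{\Lambda^4}\mp\frac{I_{XY}}{\Lambda^2},\quad I_{XY}>0.
\end{equation}
At leading order $P$ is the same for all four operators, because their angular distributions differ only by exchanging the two leptons.
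Different helicities do not interfere, so the torsion signal satisfies
\begin{eqnarray}
N_T(\sqrt2\Lambda)&=&\frac{P}{\Lambda^4}-\frac{I_{LL}+I_{RR}-I_{LR}-I_{RL}}{2\Lambda^2}\nonumber\\
&>&\frac12\bigl[N_{LL}^+(\Lambda)+N_{RR}^+(\Lambda)\bigr].
\end{eqnarray}
The combined 95\% confidence limit for $N_{LL}^+$ is 26.0 TeV, and the limits for $N_{RR}^+$ are slightly stronger in each channel \cite{ATLAS}.
Thus at $\Lambda=\sqrt2\times26.0$ TeV the torsion signal exceeds an excluded signal in both channels.
Once positive, $N_T$ grows as $\Lambda$ decreases.
Therefore $\Lambda>36.7$ TeV, or
\begin{equation}
C<4.7\times10^{-3}\mbox{ TeV}^{-2},\quad\Lambda_g>6.35\mbox{ TeV}.
\label{limit}
\end{equation}
This is a leading-order reinterpretation of published limits, which neglects the small effect of the signal on the fitted background.
The LEP limit $\Lambda>17.8$ TeV on an axial interaction of leptons \cite{LEP} gives $\Lambda_g>3.0$ TeV, and it involves no quarks and no energies above 209 GeV.

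The limit (\ref{limit}) applies to the whole graviton tower, whatever its masses and decay modes.
By (\ref{width}), it requires $\sum_\alpha\Gamma_\alpha/m_\alpha^3<5\times10^{-5}\mbox{ TeV}^{-2}$.
By (\ref{sharp}), every model on a five-dimensional warped interval with $m_*\ge10$ TeV must have $W_B^{1/3}>4.8$ TeV.

In the ADD model, (\ref{MD}) gives the constant $W=M_D^{n+2}/(2\pi)^n$.
We apply (\ref{gap}) to $\cos(y_a/R)$ and $\sin(y_a/R)$ and add the results.
This gives $1-t_a^2\le(m_*R)^{-2}$, where the origin is chosen so that $t_a=\langle e^{iy_a/R}\rangle$ is real and nonnegative.
For $x_a=2R\sin(y_a/2R)$, with $|y_a|\le\pi R$, and for $m_*R>1$, it follows that
\begin{equation}
\langle x_a^2\rangle=\frac{2R^2(1-t_a^2)}{1+t_a}\le\frac{1}{m_*^2-R^{-2}}.
\end{equation}
We drop relative corrections of order $(m_*R)^{-2}$, here and in the Jacobian from $y$ to $x$; this parameter is below $10^{-9}$ at the limits quoted below.
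As in the Carlson-Levin inequality \cite{Levin}, take $f=\max(r^2-|x|^2,0)$ with $r^2=(n+4)/m_*^2$.
Then
\begin{equation}
\langle f\rangle\ge r^2-\frac{n}{m_*^2}=\frac{4r^2}{n+4},\quad\int f^2=\frac{8v_nr^{n+4}}{(n+2)(n+4)},
\end{equation}
where $v_n$ is the volume of the unit $n$-ball.
Substituting into (\ref{CS}) gives, for every brane profile,
\begin{equation}
M_D^{n+2}\ge b_nm_*^n\Lambda_g^2,\quad b_n=\frac{2(n+2)(2\pi)^n}{v_n(n+4)^{1+n/2}}.
\label{torus}
\end{equation}
The Gaussian mode with $F=m_*^2|y|^2/4$ has the gap $m_*$ and gives equality with $b_n$ replaced by $\pi^{n/2}$.
Thus, for $n\le6$ and fixed $m_*$, the bound on $M_D$ is within 7\% of the best possible one.

Table~\ref{tab} combines (\ref{torus}) with (\ref{limit}).
For $n\ge3$, the limits exceed those from graviton emission.
The astrophysical limits for $n=2,3$ are stronger \cite{HR}, but they rely on very light gravitons, whereas (\ref{torus}) is insensitive to $R$.
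In the normalization of \cite{CLLT}, $\kappa=8\pi(4\pi)^{n/2}\Gamma(n/2)M_S^{-n-2}$, and $m_*\ge M_S$ gives $M_S>30$, 27 and 35 TeV for $n=2$, 4 and 6.
These values improve on 28, 19 and 15 TeV, and they need no prescription for $\delta^{(n)}(0)$.

\begin{table}
\caption{Lower limits on $M_D$ in TeV. The torsion limits hold for any common profile with $\sigma=0$ and the stated $m_*$.}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccc}
$n$ & 2 & 3 & 4 & 5 & 6\\
\hline
$b_n$ & 2.79 & 4.57 & 7.40 & 11.9 & 19.1\\
Torsion, $m_*\ge10$ TeV & 10.3 & 11.3 & 12.0 & 12.5 & 12.9\\
Torsion, $m_*\ge M_D$ & 10.6 & 13.5 & 17.2 & 21.9 & 27.7\\
Graviton emission \cite{mono} & 11.2 & 8.5 & 7.1 & 6.4 & 5.9
\end{tabular}
\end{ruledtabular}
\end{table}

In the first RS model, (\ref{RS}) gives $W=2\Lambda_\pi^2z_1^2/z^3$, up to corrections of order $z_0^2/z_1^2$.
Suppose that the fermions are found with probability $p$ within a proper distance $w$ of the brane at $z_1$.
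The integral of $W$ over this region is $\Lambda_\pi^2(e^{2kw}-1)$.
Taking $f$ in (\ref{CS}) to be its indicator function gives
\begin{equation}
\Lambda_\pi\ge\frac{p\,\Lambda_g}{\sqrt{e^{2kw}-1}}.
\end{equation}
The cutoff of \cite{Leb} corresponds to $p=1$ and $w=\pi/2M_5$, where $M_5^3=k\bar M^2$.
For this width, (\ref{limit}) gives $\Lambda_\pi>16$ TeV for $k=0.01\bar M$ and $\Lambda_\pi>6.4$ TeV for $k=0.1\bar M$, compared with 10 and 4.7 TeV in \cite{Leb}.
Resonance searches are more restrictive in the unmodified model, but they depend on the masses and branching ratios of the gravitons.

We now allow internal spin, which is possible for $n\ge2$.
If the left- and right-handed electrons have the same $\rho$ and $\sigma$, then (\ref{sum}) gives
\begin{equation}
-C_{LR}=\frac{3}{16}\biggl(\frac{1}{\Lambda_g^2}+\int\frac{\sigma\cdot\sigma}{W}\biggr)\ge\frac{3}{16\Lambda_g^2}.
\label{LR}
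\end{equation}
In this channel internal spin can only strengthen the interaction.
A heavy vector of mass $M$ with couplings $a_L$ and $a_R$ adds $-a_La_R/2M^2$ to $C_{LR}$.
The KK modes of the hypercharge field have $a_La_R\ge0$ for equal densities, so they cannot cancel the torsion either.
A global fit in which the other dimension-six operators vary freely gives $2v^2C_{LR}=(-0.22\pm0.22)\times10^{-2}$, where $v=246$ GeV \cite{fit}.
If no other contribution to $C_{LR}$ is positive, the one-sided 95\% limit is $\Lambda_g>1.9$ TeV.
This limit holds for every $n$ and $\sigma$, involves only the electron, and can be used in (\ref{general}), (\ref{sharp}) and (\ref{torus}).

Some condition on the internal spin is necessary.
For $n=2$, the six-dimensional chirality is $\gamma_5\otimes(-i\tau^1\tau^2)$.
If all the $\Psi_i$ are Weyl fields of positive chirality, then $\sigma_i^{12}=\chi_i\rho_i$, and (\ref{Cij}) vanishes identically for all profiles.
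This reflects the fact that a self-dual 3-form in six dimensions has zero square.
Thus localizing the fermions does not by itself produce a torsion interaction.

Finally, consider the RS model with an infinite fifth dimension, where $W=2\bar M^2z_0^2/z^3$.
A fermion with bulk mass $3k/2$ has the normalizable zero mode $\xi\propto z^{-3/2}$, localized at $z_0$ \cite{bulk}.
Its density is $\rho=W/\bar M^2$, so (\ref{Cij}) gives $C=3/(16\bar M^2)$.
This is exactly the value in four-dimensional EC gravity, and it lies 29 orders of magnitude below (\ref{limit}).
Thus the torsion interaction does not exclude this model, contrary to the conclusion of \cite{Pop}.

To conclude, the torsion interaction of fermions without internal spin is fixed by their total coupling to gravitons, in every warped compactification.
Under a lower bound on the curvature, this coupling can be diluted only by raising the local Planck mass or by introducing light excited fermions.
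The data then exclude TeV-scale gravity in the EC theory under the assumptions stated above, with no dependence on a regulator or on the shape of the brane.
An unconditional exclusion of extra dimensions by torsion is not possible, as the last two examples show.
Our results do not include loop or higher-derivative corrections, which may change the numerical limits when $m_*$ approaches the fundamental scale.
Within the minimal theory, the discovery of one KK graviton with $g_\alpha>(6.3\mbox{ TeV})^{-1}$, coupled universally to quarks and leptons without internal spin, would show that spin does not produce torsion with the EC strength.

\begin{thebibliography}{99}
\bibitem{ADD} N. Arkani-Hamed, S. Dimopoulos, and G. Dvali, Phys. Lett. B {\bf 429}, 263 (1998).
\bibitem{GRW} G. F. Giudice, R. Rattazzi, and J. D. Wells, Nucl. Phys. B {\bf 544}, 3 (1999).
\bibitem{mono} ATLAS Collaboration, Phys. Rev. D {\bf 103}, 112006 (2021).
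\bibitem{RS1} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 3370 (1999).
\bibitem{RS2} L. Randall and R. Sundrum, Phys. Rev. Lett. {\bf 83}, 4690 (1999).
\bibitem{Hehl} T. W. B. Kibble, J. Math. Phys. {\bf 2}, 212 (1961); F. W. Hehl and B. K. Datta, J. Math. Phys. {\bf 12}, 1334 (1971); F. W. Hehl, P. von der Heyde, G. D. Kerlick, and J. M. Nester, Rev. Mod. Phys. {\bf 48}, 393 (1976).
\bibitem{Pop} N. J. Pop{\l}awski, {\em Einstein-Cartan gravity excludes extra dimensions}, arXiv:1001.4324.
\bibitem{rad} H. Dehmelt, Phys. Scr. {\bf T22}, 102 (1988).
\bibitem{BD} S. J. Brodsky and S. D. Drell, Phys. Rev. D {\bf 22}, 2236 (1980).
\bibitem{CLLT} L. N. Chang, O. Lebedev, W. Loinaz, and T. Takeuchi, Phys. Rev. Lett. {\bf 85}, 3765 (2000).
\bibitem{Leb} O. Lebedev, Phys. Rev. D {\bf 65}, 124008 (2002).
\bibitem{CF} O. Castillo-Felisola, C. Corral, I. Schmidt, and A. R. Zerwekh, Mod. Phys. Lett. A {\bf 29}, 1450081 (2014); O. Castillo-Felisola, C. Corral, S. Kovalenko, and I. Schmidt, arXiv:1405.0397.
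\bibitem{spin2} C. Cs\'aki, J. Erlich, T. J. Hollowood, and Y. Shirman, Nucl. Phys. B {\bf 581}, 309 (2000); C. Bachas and J. Estes, JHEP {\bf 06}, 005 (2011).
\bibitem{fat} A. De R\'ujula, A. Donini, M. B. Gavela, and S. Rigolin, Phys. Lett. B {\bf 482}, 195 (2000); H. Davoudiasl, J. L. Hewett, and T. G. Rizzo, Phys. Rev. D {\bf 63}, 075004 (2001).
\bibitem{compl} E. A. Mirabelli and M. E. Peskin, Phys. Rev. D {\bf 58}, 065002 (1998); J. Bonifacio, K. Hinterbichler, and R. A. Rosen, Phys. Rev. D {\bf 100}, 084060 (2019); R. S. Chivukula, D. Foren, K. A. Mohan, D. Sengupta, and E. H. Simmons, Phys. Rev. D {\bf 100}, 115033 (2019).
\bibitem{Witten} E. Witten, J. Diff. Geom. {\bf 17}, 661 (1982).
\bibitem{HLZ} T. Han, J. D. Lykken, and R.-J. Zhang, Phys. Rev. D {\bf 59}, 105006 (1999).
\bibitem{Cheng} S.-Y. Cheng, Math. Z. {\bf 143}, 289 (1975).
\bibitem{Lieb} E. H. Lieb, Invent. Math. {\bf 74}, 441 (1983).
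\bibitem{Wein} H. F. Weinberger, J. Rational Mech. Anal. {\bf 5}, 633 (1956).
\bibitem{ATLAS} ATLAS Collaboration, JHEP {\bf 11}, 005 (2020), arXiv:2006.12946.
\bibitem{LEP} ALEPH, DELPHI, L3, and OPAL Collaborations and LEP Electroweak Working Group, Phys. Rep. {\bf 532}, 119 (2013).
\bibitem{Levin} V. I. Levin, Dokl. Akad. Nauk SSSR {\bf 59}, 635 (1948).
\bibitem{HR} S. Hannestad and G. G. Raffelt, Phys. Rev. D {\bf 67}, 125008 (2003).
\bibitem{fit} A. Falkowski, M. Gonz\'alez-Alonso, and K. Mimouni, JHEP {\bf 08}, 123 (2017), arXiv:1706.03783. Their coefficient $[c_{\ell e}]_{1111}$ equals $2v^2C_{LR}$.
\bibitem{bulk} Y. Grossman and M. Neubert, Phys. Lett. B {\bf 474}, 361 (2000); T. Gherghetta and A. Pomarol, Nucl. Phys. B {\bf 586}, 141 (2000).
\end{thebibliography}
\end{document}
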